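\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\one}{\mathbf{1}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Round}{\operatorname{Round}}
\newcommand{\Cmax}{\|C\|_\infty}

\title{\bf On Greedy Optimal Transport:\\ An Analysis of Greenkhorn by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lin, Ho and Jordan that the Greenkhorn algorithm finds an $\varepsilon$-optimal transportation plan between two measures on $n$ atoms in $\bigO(n^2\Cmax^2\log(n)\varepsilon^{-2})$ arithmetic operations. Earlier proofs bound an optimal dual solution and then keep the iterates near it. We instead compare each iterate with its own rounding, which takes one entrywise estimate and no duality. The algorithm, its initialization and the constant in its iteration bound are unchanged. The same comparison removes the dual solution from the analysis of accelerated mirror descent for optimal transport.
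\end{abstract}

\section{Introduction}
Since the work of \citet{Cut}, a standard way to approximate optimal transport (OT) with cost matrix $C$ has been to rescale the rows and columns of $e^{-C/\eta}$ until its marginals are nearly correct. The Sinkhorn algorithm rescales all rows or all columns at once. The Greenkhorn algorithm of \citet{AWR} rescales only the worst one. For both methods, those authors obtained accuracy $\varepsilon$ in $\widetilde{\bigO}(n^2\varepsilon^{-3})$ operations. \citet{DGK} lowered this to $\widetilde{\bigO}(n^2\varepsilon^{-2})$ for Sinkhorn. The main theorem of \citet[Theorems~3.7 and~3.8 of the arXiv version]{LHJ} does the same for Greenkhorn.

Besides the per-iteration progress estimate of \citet{AWR}, the proof of that theorem has four stages. It bounds a suitably normalized dual optimum, shows by induction that the dual iterates stay near it, converts this into a bound on the dual gap, and optimizes the time of switching between two recurrences. The journal version \citep{LHJ2} keeps this plan. \citet{KSP} and \citet{LYW} start the algorithm from a different matrix and obtain iteration bounds that do not depend on the marginals. Their proofs also rest on bounds for optimal dual potentials.

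\paragraph{Our Contributions.} The progress that Greenkhorn can still make from an iterate $B$ is at most the relative entropy $D(P\|B)$ for \emph{any} feasible plan $P$. We are therefore free to choose a new $P$ for each $B$, and we choose the rounding of $B$, which the last step of the algorithm requires us to analyze anyway.
\begin{enumerate}
\item We prove the Greenkhorn theorem from elementary inequalities. One estimate on a single matrix (Lemma~\ref{lem:key}) replaces the first three stages above, and one telescoping sum replaces the fourth. The regularized optimum never appears, in primal or dual form.
\item The same argument covers the early iterates, whose mass can be as large as $n^2$. The progress estimate used by \citet{LHJ} fails for these (Remark~\ref{rem:range}).
\item As a separate application, we shorten their analysis of adaptive primal-dual accelerated mirror descent (APDAMD).
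\end{enumerate}
Lemmas~\ref{lem:round}, \ref{lem:progress} and~\ref{lem:pinsker}, and the accuracy argument in Theorem~\ref{thm:main}, are variants of results of \citet{AWR}, reproved here. The new step is Lemma~\ref{lem:key} and its use at every iterate; Remark~\ref{rem:credit} lists its closest relatives.

\paragraph{Organization.} Section~\ref{sec:setup} states the problem and the rounding lemma. Section~\ref{sec:green} proves the main theorem. Section~\ref{sec:apdamd} treats APDAMD and is not needed for that proof. Section~\ref{sec:disc} concludes.

\paragraph{Notation.} Throughout, $n\ge2$, $\one$ is the all-ones vector and $x_+=\max\{x,0\}$. Norms, inequalities, quotients, exponentials, logarithms and positive parts of matrices are entrywise. For $x\ge0$ and $y>0$, let $\rho(x,y)=y-x+x\log(x/y)\ge0$, with $0\log0=0$. We write $D(P\|B)=\sum_{i,j}\rho(P_{ij},B_{ij})$ and $H(B)=-\langle B,\log B\rangle$. Exponentials and logarithms count as arithmetic operations.

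\section{The Optimal Transport Problem}\label{sec:setup}
Let $\U(r,c)$ be the set of nonnegative $n\times n$ matrices with row sums $r$ and column sums $c$. Given probability vectors $r,c$ and a cost matrix $C\ge0$, let $X^*$ minimize $\langle C,X\rangle$ over $\U(r,c)$. A plan $\hat X\in\U(r,c)$ is \emph{$\varepsilon$-optimal} if $\langle C,\hat X\rangle\le\langle C,X^*\rangle+\varepsilon$. We assume $0<\varepsilon\le\Cmax$, since for larger $\varepsilon$ every plan qualifies.

The rounding procedure of \citet[Algorithm~2]{AWR} applies to any matrix $B\ge0$ and any targets $r,c\ge0$ of equal mass. Scale down each row whose sum exceeds its target until it meets that target, then do the same for the columns, and call the result $F$. The deficits $p=r-F\one$ and $q=c-F^\top\one$ are nonnegative and have the same mass $m$. Set
\[
\Round(B;r,c)=F+pq^\top/m\ \in\ \U(r,c),
\]
omitting the second term if $m=0$. This takes $\bigO(n^2)$ operations.

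\begin{lemma}\label{lem:round}
Let $P=\Round(B;r,c)$ and $E=\|B\one-r\|_1+\|B^\top\one-c\|_1$. Then $\|(P-B)_+\|_1\le E/2$. In particular, $\langle C,P-B\rangle\le\Cmax E/2$.
\end{lemma}
\begin{proof}
Using $x_+=(|x|+x)/2$, the mass removed from $B$ satisfies
\[
\|B\|_1-\|F\|_1\le\|(B\one-r)_+\|_1+\|(B^\top\one-c)_+\|_1=E/2+\|B\|_1-\|r\|_1 .
\]
Hence $m=\|r\|_1-\|F\|_1\le E/2$. Since $F\le B$, we have $(P-B)_+\le P-F$, which has mass $m$.
\end{proof}

\section{Greenkhorn}\label{sec:green}
The following are Algorithms~1 and~2 of \citet{LHJ}, written in terms of matrices. For a positive matrix $B$ with marginals $a=B\one$ and $b=B^\top\one$, we measure the violation of the constraints by
\[
E=\|a-r\|_1+\|b-c\|_1,\qquad \theta=\min\{1,E/2\},\qquad S=\sum_i\rho(r_i,a_i)+\sum_j\rho(c_j,b_j).
\]
A subscript $t$ refers to the iterate $B_t$. Since $r$ and $c$ both have mass one, $\|B\|_1-1\le E/2$.

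\begin{algo}[$\textsc{Greenkhorn}(C,\eta,r,c,\varepsilon')$, for positive probability vectors $r,c$]\label{alg:green}
Start from $B_0=e^{-C/\eta}$. While $E_t>\varepsilon'$, find the largest of the $2n$ terms of $S_t$, and obtain $B_{t+1}$ by rescaling the corresponding row or column of $B_t$ to its target sum. Return the last iterate.
\end{algo}

\begin{algo}[Approximating OT]\label{alg:ot}
Set $\eta=\varepsilon/(4\log n)$ and $\varepsilon'=\varepsilon/(8\Cmax)$.
\begin{enumerate}
\item Let $(\tilde r,\tilde c)=(1-\varepsilon'/8)(r,c)+\frac{\varepsilon'}{8n}(\one,\one)$.
\item Compute $B=\textsc{Greenkhorn}(C,\eta,\tilde r,\tilde c,\varepsilon'/2)$.
\item Return $\hat X=\Round(B;r,c)$.
\end{enumerate}
\end{algo}

We have $B_0\le1$, and a rescaled row or column has sum at most one. So every iterate has the form
\begin{equation}\label{eq:form}
B_{ij}=e^{u_i+v_j-C_{ij}/\eta}\le1\qquad\text{for some }u,v\in\br^n.
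\end{equation}
The iteration bound uses the same constant $R$ as \citet{LHJ}:
\[
L=\Cmax/\eta,\qquad \mu=\min_{i,j}\{r_i,c_j\}\le1/n,\qquad R=L+\log n+2\log(1/\mu).
\]

\subsection{Complexity analysis---bounding the remaining progress}
We first show that every feasible plan bounds the sum of all future violations.

\begin{lemma}\label{lem:progress}
If Algorithm~\ref{alg:green} performs at least $T$ iterations, then for all $t\le T$ and $P\in\U(r,c)$,
\[
\frac1{2n}\sum_{s=t}^{T-1}S_s\le D(P\|B_t).
\]
\end{lemma}
\begin{proof}
Suppose that step $s$ multiplies row $i$ by $r_i/a_i$; columns are symmetric. Row $i$ of $P$ sums to $r_i$, so
\[
D(P\|B_s)-D(P\|B_{s+1})=a_i-r_i+r_i\log(r_i/a_i)=\rho(r_i,a_i)\ge S_s/(2n)
\]
by the greedy choice. Sum over $s$ and use $D(P\|B_T)\ge0$.
\end{proof}

Next is Pinsker's inequality, in a form that allows $B$ to have any mass.

\begin{lemma}\label{lem:pinsker}
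Every positive matrix $B$ satisfies $\theta^2\le2S$ and $E/2\le\theta+S$.
\end{lemma}
\begin{proof}
For $|h|\le1/2$, the inequalities $\rho(x,(1+h)y)\ge0$ and $\log(1+h)\ge h-h^2$ give
\[
\rho(x,y)\ge x\log(1+h)-hy\ge h(x-y)-h^2x .
\]
Apply this to each term of $S$, with $h=\pm\theta/2$ of the same sign as $x-y$, to get $2S\ge\theta(E-\theta)$. The first claim follows from $E\ge2\theta$. The second is trivial if $\theta=E/2$, and is the inequality just proved if $\theta=1$.
\end{proof}

The key lemma says that rounding costs little relative entropy. The reason is that an entry of $B$ can be very small only if its row or column sum is very small, and $S$ accounts for such rows and columns.

\begin{lemma}\label{lem:key}
If $B$ has the form~\eqref{eq:form} and $P=\Round(B;r,c)$, then $D(P\|B)\le3R\theta+2S$.
\end{lemma}
\begin{proof}
The scaling factors cancel in cross ratios, so $B_{il}B_{kj}\le e^{2L}B_{ij}B_{kl}\le e^{2L}B_{ij}$. Summing over $k$ and $l$ gives $a_ib_j\le n^2e^{2L}B_{ij}$. Together with $P_{ij}\le r_i$, this yields
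\begin{equation}\label{eq:entry}
\frac{P_{ij}}{B_{ij}}\le\frac{n^2e^{2L}}{c_j}\cdot\frac{r_i}{a_i}\cdot\frac{c_j}{b_j}.
\end{equation}
Let $G=(P-B)_+$. Then $G\le P$, so $\|G\|_1\le\theta$ by Lemma~\ref{lem:round}. We use two scalar inequalities:
\[
x\log(x/y)\le(x-y)_+\bigl(1+\log(x/y)\bigr),\qquad \log(x/y)\le1+\rho(x,y)/x\qquad(x,y>0).
\]
The first is trivial for $x\le y$ and otherwise rearranges to $\log(x/y)\le x/y-1$. The second is immediate from the definition of $\rho$. Apply the first to each nonzero entry of $P$, and the second to the last two factors in~\eqref{eq:entry}:
\begin{align}
\langle P,\log(P/B)\rangle
&\le\sum_{i,j}G_{ij}\left(3+2L+\log\frac{n^2}{c_j}+\frac{\rho(r_i,a_i)}{r_i}+\frac{\rho(c_j,b_j)}{c_j}\right)\notag\\
&\le\bigl(3+2L+\log(n^2/\mu)\bigr)\theta+S. \label{eq:sum}
\end{align}
The last step uses $G\one\le r$ and $G^\top\one\le c$. To obtain $D(P\|B)$ we add $\|B\|_1-1$, which is at most $E/2\le\theta+S$ by Lemma~\ref{lem:pinsker}. Finally, $4+2L+\log(n^2/\mu)\le3R$, because $\log n+5\log(1/\mu)\ge6\log2>4$.
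\end{proof}

\begin{remark}\label{rem:credit}
The identity in Lemma~\ref{lem:progress} is the Pythagorean identity for entropy projections \citep{Csi}. It is used with a fixed comparison matrix by \citet{CK} for Sinkhorn and by \citet{KSP} for Greenkhorn. The invariance of cross ratios is classical in matrix scaling \citep{FL}. \citet{GN} bound the relative entropy between couplings by marginal entropies and their square roots. Their bound has the shape of Lemma~\ref{lem:key}, but its constants come from estimates on dual potentials.
\end{remark}

\subsection{Complexity analysis---bounding the number of iterations}
Lemmas~\ref{lem:progress} and~\ref{lem:key} bound the sum of all future violations in terms of the present one. We integrate this relation, as is usual for inequalities of \L{}ojasiewicz type \citep{BNPS}. Adding a constant to the sum makes a separate final phase unnecessary.

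\begin{theorem}\label{thm:iter}
For $0<\varepsilon'\le2$, Algorithm~\ref{alg:green} stops after at most $112nR/\varepsilon'$ iterations.
\end{theorem}
\begin{proof}
Suppose that it performs at least $T$ iterations, so that $\theta_t\ge\varepsilon'/2$ for $t<T$. Define
\[
\Delta_t=\frac{3R\varepsilon'}2+\frac1{2n}\sum_{s=t}^{T-1}S_s\qquad(0\le t\le T).
\]
For $t<T$, Lemmas~\ref{lem:progress} and~\ref{lem:key} give $\Delta_t\le6R\theta_t+2S_t$. Multiply by $\Delta_t$ and use $6R\theta_t\Delta_t\le\Delta_t^2/2+18R^2\theta_t^2$ and $\theta_t^2\le2S_t$. The result is $\Delta_t^2\le(72R^2+4\Delta_t)S_t$. Since $S_t=2n(\Delta_t-\Delta_{t+1})$,
\[
1\le2n(\Delta_t-\Delta_{t+1})\left(\frac{72R^2}{\Delta_t^2}+\frac4{\Delta_t}\right)\le2n\int_{\Delta_{t+1}}^{\Delta_t}\left(\frac{72R^2}{x^2}+\frac4x\right)dx .
\]
Summing over $t<T$ and using $\Delta_T=3R\varepsilon'/2$, we obtain
\[
T\le\frac{96nR}{\varepsilon'}+8n\log\frac{\Delta_0}{\Delta_T}.
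\]
By Lemma~\ref{lem:progress}, $\Delta_0-\Delta_T\le D(rc^\top\|B_0)\le n^2-1+L\le e^R-1$. As $\Delta_T\ge\varepsilon'/2$, Bernoulli's inequality gives $\Delta_0/\Delta_T\le1+(2/\varepsilon')(e^R-1)\le e^{2R/\varepsilon'}$. The logarithmic term is thus at most $16nR/\varepsilon'$.
\end{proof}

Two more applications of Lemma~\ref{lem:round} complete the proof of the main theorem.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:ot} returns an $\varepsilon$-optimal plan in
\[
\bigO\left(\frac{n^2\Cmax^2\log n}{\varepsilon^2}\right)
\]
arithmetic operations.
\end{theorem}
\begin{proof}
Step~1 moves each marginal by at most $\varepsilon'/4$ in $\ell_1$. The matrix $B$ of Step~2 therefore has error $E\le\varepsilon'$ with respect to $(r,c)$. Let $Y=\Round(X^*;B\one,B^\top\one)$. By Lemma~\ref{lem:round}, both $\langle C,\hat X-B\rangle$ and $\langle C,Y-X^*\rangle$ are at most $\Cmax\varepsilon'/2=\varepsilon/16$. Since $B$ and $Y$ have the same marginals, \eqref{eq:form} gives
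\[
\langle C,B-Y\rangle=\eta\langle\log B,Y-B\rangle\le\eta H(B).
\]
From $D(B\|\one\one^\top/n^2)\ge0$ and $\|B\|_1-1\le1/2$, we get
\[
H(B)\le2\log n+(\|B\|_1-1)(2\log n-1)\le3\log n .
\]
Adding the three cost differences yields $\langle C,\hat X-X^*\rangle\le\varepsilon/8+3\varepsilon/4<\varepsilon$.

In Step~2 we have $\mu\ge\varepsilon'/(8n)$, so $R=\bigO(\Cmax\log(n)/\varepsilon)$. By Theorem~\ref{thm:iter}, there are $\bigO(n\Cmax^2\log(n)/\varepsilon^2)$ iterations. Each changes $n$ entries and costs $\bigO(n)$ operations if the marginals are stored and updated. Initialization and rounding cost $\bigO(n^2)$.
\end{proof}

\begin{remark}\label{rem:range}
\citet{LHJ} state the bound $2+112nR/\varepsilon'$ without restricting $\varepsilon'$, but some restriction is necessary. Take $C=0$, uniform marginals and $\varepsilon'=n$. Their bound is then $\bigO(\log n)$, yet after $t\le n/2$ steps at least half of the entries still equal one, so $E_t\ge n^2-2$. In the same example the first step gains $\rho(1/n,n)<n$, whereas their Lemma~3.6 asserts a gain of $E_0^2/(28n)\sim n^3/7$. The logarithmic term in our count pays for these early steps. Algorithm~\ref{alg:ot} only uses tolerances of at most $1/16$.
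\end{remark}

\begin{remark}
The smallest marginal can be removed from the bound. In~\eqref{eq:sum}, let $q=G^\top\one\le c$ and $m=\|G\|_1\le\theta$. Then $\sum_jq_j\log(1/c_j)\le\sum_jq_j\log(1/q_j)\le m\log(n/m)$. Since $m(3+\log(n/m))$ increases on $(0,1]$, inequality~\eqref{eq:sum} holds with $\theta/n$ in place of $\mu$. Hence Theorem~\ref{thm:iter} holds with $\varepsilon'/(2n)$ in place of $\mu$, and Step~1 of Algorithm~\ref{alg:ot} can be skipped for positive $r,c$. \citet{LYW} proved that this step can be skipped when the starting matrix is $\operatorname{diag}(r)e^{-C/\eta}\operatorname{diag}(c)$.
\end{remark}

\section{Adaptive Primal-Dual Accelerated Mirror Descent}\label{sec:apdamd}
\citet{LHJ} also use their bound on the dual optimum to analyze APDAMD. We keep their estimate-sequence argument, which follows \citet{DGK}, and replace that bound by Lemma~\ref{lem:round}.

\subsection{General setup}
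Take $\eta,\varepsilon',\tilde r,\tilde c$ from Algorithm~\ref{alg:ot}. For matrices $X\ge0$ of mass one and $\lambda\in\br^{2n}$, let
\[
f(X)=\langle C,X\rangle-\eta H(X),\quad g(X)=(\tilde r-X\one,\ \tilde c-X^\top\one),\quad \varphi(\lambda)=\max_X\{\langle\lambda,g(X)\rangle-f(X)\}.
\]
The maximizer is $X(\lambda)_{ij}\propto e^{-(C_{ij}+\lambda_i+\lambda_{n+j})/\eta}$. The tangent to $\varphi$ at $y$ is $\ell_y(z)=\langle z,g(X(y))\rangle-f(X(y))\le\varphi(z)$. The second derivative of $\varphi$ in direction $h$ is $\eta^{-1}$ times the variance of $h_i+h_{n+j}$ under $X(\lambda)$, so it is at most $4\|h\|_\infty^2/\eta$. Fix a Bregman divergence $V$ on $\br^{2n}$ with
\[
\tfrac1{2\delta}\|z-z'\|_\infty^2\le V(z,z')\le\tfrac12\|z-z'\|_\infty^2 .
\]

APDAMD starts from $A_0=0$ and $z_0=\lambda_0=0$. In iteration $t$, a \emph{trial} with parameter $M$ finds $\alpha>0$ with $\delta M\alpha^2=A_t+\alpha=:A_{t+1}$ and computes
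\[
y=\frac{A_t\lambda_t+\alpha z_t}{A_{t+1}},\qquad
z_{t+1}=\operatorname*{argmin}_z\{\alpha\ell_y(z)+V(z,z_t)\},\qquad
\lambda_{t+1}=\frac{A_t\lambda_t+\alpha z_{t+1}}{A_{t+1}} .
\]
The parameter is doubled until $\varphi(\lambda_{t+1})\le\ell_y(\lambda_{t+1})+\frac M2\|\lambda_{t+1}-y\|_\infty^2$. Call the accepted value $M_t$. The search begins at $1$ when $t=0$ and at $M_{t-1}/2$ afterwards. The algorithm then sets $X_{t+1}=(A_tX_t+\alpha X(y))/A_{t+1}$. It returns the first $X_t$, $t\ge1$, with $E_t:=\|g(X_t)\|_1\le\varepsilon'/2$.

\subsection{Complexity analysis}
\begin{theorem}
With APDAMD in Step~2, Algorithm~\ref{alg:ot} returns an $\varepsilon$-optimal plan after
\[
\bigO\left(\frac{\sqrt{\delta\log n}\,\Cmax}{\varepsilon}+\bigl|\log\Cmax\bigr|\right)
\]
trials.
\end{theorem}
\begin{proof}
We have $\lambda_{t+1}-y=\alpha(z_{t+1}-z_t)/A_{t+1}$. The acceptance test and the three-point identity for $V$ therefore give, for every $z$,
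\begin{align*}
A_{t+1}\varphi(\lambda_{t+1})&\le A_t\ell_y(\lambda_t)+\alpha\ell_y(z_{t+1})+V(z_{t+1},z_t)\\
&\le A_t\varphi(\lambda_t)+\alpha\ell_y(z)+V(z,z_t)-V(z,z_{t+1}).
\end{align*}
Summing and using the convexity of $f$, we get $A_t(\varphi(\lambda_t)+f(X_t))\le A_t\langle z,g(X_t)\rangle+\frac12\|z\|_\infty^2$. Minimizing over $z$ yields
\begin{equation}\label{eq:acc}
f(X_t)+\tfrac12A_tE_t^2\le-\varphi(\lambda_t)\le f(P)\qquad\text{for all }P\in\U(\tilde r,\tilde c),\ t\ge1.
\end{equation}
Note that $0\le\eta H\le\varepsilon/2$ on matrices of mass one. With $P=\Round(X^*;\tilde r,\tilde c)$, Lemma~\ref{lem:round} and~\eqref{eq:acc} give $\langle C,X_t-X^*\rangle\le\varepsilon/2+\varepsilon/32$. Step~3 adds at most $\varepsilon/16$, so the output is $\varepsilon$-optimal. With $P=\Round(X_t;\tilde r,\tilde c)$, they give $A_tE_t^2\le\Cmax E_t+\varepsilon$. Thus $A_t\le272\Cmax^2/\varepsilon$ as long as $E_t>\varepsilon'/2$.

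Every $M\ge4/\eta$ is accepted, so $M_t\le\max\{2^{-t},8/\eta\}$ by induction. Once $2^{-t}\le8/\eta$,
\[
\sqrt{A_{t+1}}-\sqrt{A_t}\ge\frac{\alpha}{2\sqrt{A_{t+1}}}=\frac1{2\sqrt{\delta M_t}}\ge\sqrt{\frac{\eta}{32\delta}} .
\]
Hence there are $\bigO(\sqrt{\delta\log n}\,\Cmax/\varepsilon+|\log\eta|)$ iterations. Iterations $0,\dots,t$ use $2t+1+\log_2M_t$ trials in total, so the same bound holds for trials. The claim follows from $\delta\ge1$ and $|\log\eta|\le|\log\Cmax|+\log(4\Cmax\log(n)/\varepsilon)$.
\end{proof}

The term $|\log\Cmax|$ comes from starting the line search at $1$ whatever the unit of cost. It vanishes when $\Cmax=1$ and is suppressed by \citet{LHJ}. With that convention, and their charge of $\bigO(n^2)$ operations per trial, we recover their bound $\bigO(n^2\sqrt\delta\,\Cmax\log(n)/\varepsilon)$.

\section{Discussion}\label{sec:disc}
Both analyses need to show that a nearly feasible iterate has little progress left to make. A nearby feasible plan certifies this directly, and rounding supplies one. For Greenkhorn, the certificate in Lemma~\ref{lem:key} holds for every scaling of $e^{-C/\eta}$ with entries at most one, however it was reached. The greedy rule enters only through the fact that the chosen term of $S$ is at least the average term, so Theorem~\ref{thm:iter} holds for every selection rule with that property.

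The argument needs all costs to be finite, because the rank-one correction may put mass on any entry. Extending it to kernels with zero entries would require a rounding procedure that respects their support.

\end{document}
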